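\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Avoidance couplings from shortlists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two simple random walkers moving alternately on a finite graph form an \textit{avoidance coupling} if neither ever steps onto the other.
Bates and Podder constructed such a coupling on every $d$-regular graph, $d\geq3$, that has at least five vertices and omits a certain subgraph.
We give a short proof of their theorem, in which the walker about to move always chooses from a random shortlist of at most two neighbors.
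The construction is explicit and needs no forbidden subgraph.
It applies to (i) every graph of minimum degree at least four; and (ii) every $3$-regular graph on at least five vertices.
As a consequence, an edge and a triangle are the only connected regular graphs of positive degree without an avoidance coupling.
\end{abstract}

\maketitle

\section{Introduction}

In an avoidance coupling, several walkers move in rotation on one graph and no two ever share a vertex, although each of them, watched alone, performs simple random walk.
The notion is due to Angel, Holroyd, Martin, Wilson, and Winkler \cite{AHMWW}.
Its two requirements conflict whenever the walkers are adjacent, since one of them is then barred from a step that simple random walk takes with positive probability.

On complete graphs, the main question has been how many walkers can be coupled.
Lower bounds were obtained in \cite{AHMWW} and by Feldheim \cite{Feldheim}, and an upper bound by Bates and Sauermann \cite{BS}.
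On general graphs, existence is already an issue for two walkers.
Infeld \cite{Infeld} studied a class of couplings in which the walkers never begin a round at adjacent vertices, and constructed them on several families, such as bipartite graphs of minimum degree at least two.

Regular graphs were treated by Bates and Podder \cite{BP}.
Let $H_d$ consist of an edge together with $d-1$ common neighbors of its endpoints.
Their main result \cite[Theorem 1.1]{BP} gives an avoidance coupling of two walkers on any $d$-regular graph with at least five vertices, provided that either $d\geq4$ and the graph has no subgraph $H_d$, or $d=3$ and it has no copy of a certain graph $\widetilde H_3\supset H_3$.
Their proof, the only one we know, uses a separate construction for each case.
For $d=3$ it goes through six local scenarios, one of which requires a coupling of random duration.
For $d\geq4$ it couples three moves at a time using Hall's theorem, whose hypothesis takes several pages of case analysis to check.

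\subsection{Main results}
We give a much shorter proof that treats both cases in one framework and proceeds one move at a time.
It also removes the subgraph restrictions, which answers a question raised in \cite{BP}.

\begin{thm} \label{main_thm}
Let $G$ be a finite graph with at least five vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every vertex has degree at least $4$, then $G$ admits an avoidance coupling of two walkers.
\item If $G$ is $3$-regular, then $G$ admits an avoidance coupling of two walkers.
\end{enumerate}
\end{thm}

Parts (a) and (b) contain the corresponding parts of \cite[Theorem 1.1]{BP}.
They are proved in Sections~\ref{degree_4} and~\ref{cubic}, respectively, without appeal to any outside result.
Part (a) is the easier one, and its proof can be read directly after Section~\ref{outline}.
The few regular graphs left over are already understood, so we obtain the following classification; see Appendix~\ref{appendix}.

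\begin{cor} \label{main_cor}
A finite connected regular graph of positive degree admits an avoidance coupling of two walkers if and only if it is neither $K_2$ nor $K_3$.
\end{cor}

In particular, the statement on random regular graphs in \cite[Corollary 1.2]{BP} holds for every realization with at least five vertices.

\begin{remark}
The triangle shows that minimum degree $2$ is not enough in general.
We do not know whether minimum degree $3$ always suffices.
\end{remark}

Bates and Podder also proved a second result, on graphs that are \textit{square-free}, meaning that they contain no cycle of length four.
For completeness, Section~\ref{square_free} gives their coupling with a shorter verification.

\begin{thm}[{\cite[Theorem 1.4]{BP}}] \label{square_free_thm}
Every finite square-free graph of minimum degree at least $3$ admits an avoidance coupling of two walkers.
\end{thm}

\subsection{Related literature}
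The closest precursor of our construction is the `excluded vertex' of \cite[Section 3]{BP}, a random neighbor that a walker agrees in advance not to visit.
The idea of restricting the next step by such an auxiliary random choice comes from there.
In our language, an excluded vertex is a shortlist of $d-1$ neighbors.
What is new here is to cut the shortlist down to two vertices and to renew it at every move, with a law adapted to the other walker's shortlist.

To check that each walker has the right law, we condition on everything up to that walker's own previous move.
The same device is used in \cite[proof of Theorem 3.1]{AHMWW} for the Markovian coupling on a triangle with loops.
The resulting property \eqref{key} resembles the one defining one-dependent proper colorings of the integers, which Holroyd and Liggett \cite{HL} constructed with four colors.
We do not use those colorings.

\subsection{Notation}
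Throughout, $G=(V,E)$ is a finite simple graph without isolated vertices.
We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.
The uniform distribution on $N(v)$ is denoted by $\nu_v$.
A simple random walk is a Markov chain, with any initial distribution, whose step from $v$ has law $\nu_v$.
We use the definition in \cite{BP}.

\begin{defn} \label{ac_def}
A process $(A_t,B_t)_{t\geq0}$ in $V\times V$ is an \textit{avoidance coupling} if it satisfies
\begin{enumerate}[label=\textup{\arabic*.}]
\item (\textit{faithfulness}) both $(A_t)_{t\geq0}$ and $(B_t)_{t\geq0}$ are simple random walks; and
\item (\textit{avoidance}) $A_t\neq B_t$ and $B_t\neq A_{t+1}$ for every $t\geq0$.
\end{enumerate}
\end{defn}

If $G$ is disconnected, we may simply start the walkers in different components.
So from now on $G$ is connected.

\section{Proof of Theorem~\ref{main_thm}(b): $3$-regular graphs} \label{cubic}

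\setcounter{subsection}{-1}
\subsection{Outline of coupling} \label{outline}
We first describe the framework used for both parts of Theorem~\ref{main_thm}.
Following \cite{AHMWW}, we call the walkers Alice and Bob.
\begin{itemize}
\item Alice is at $a$ and is about to move. Bob is at $b$. Alice holds a shortlist of neighbors of $a$ that does not contain $b$.
\item She moves to a uniformly random entry of her shortlist. At the same time Bob draws a shortlist of his own, which must not contain her new position.
\item The walkers exchange roles and repeat.
\end{itemize}
Each walker will be faithful provided that shortlists are unbiased on average.

Formally, a \textit{shortlist} is a finite nonempty tuple $M$ of vertices, with repetition allowed, and $\mu_M$ is the law of a uniformly chosen entry of $M$.
A \textit{state} is a triple $(a,b,M)$ in which $a\neq b$ and all entries of $M$ lie in $N(a)\setminus\{b\}$.
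It is a \textit{pair state} if $M=(x,y)$ with $x\neq y$.

\begin{defn}
A \textit{fair move} from the state $(a,b,M)$ is a random choice of a vertex $X$ and a shortlist $M'$ with entries in $N(b)$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has law $\mu_M$;
\item $\E[\mu_{M'}(v)]=\nu_b(v)$ for every $v\in V$; and
\item $X$ is never an entry of $M'$.
\end{enumerate}
The move \textit{leads to} $(b,X,M')$, which is again a state by (i) and (iii).
\end{defn}

\begin{prop} \label{moves_to_coupling}
Assume $G$ has minimum degree at least $3$.
Let $\cS$ be a set of states that includes all pair states.
If every state in $\cS$ has a fair move that always leads into $\cS$, then $G$ admits an avoidance coupling.
\end{prop}

\begin{proof}
Fix a vertex $X_0$, let $(X_1,x,y)$ be a uniformly random triple of distinct neighbors of $X_0$, and put $M_0=(x,y)$.
Starting from the pair state $(X_0,X_1,M_0)$, the given fair moves define a Markov chain
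\[
S_n=(X_n,X_{n+1},M_n)\in\cS,\qquad n\geq0.
\]
Set $A_t=X_{2t}$ and $B_t=X_{2t+1}$.
Avoidance holds because $X_n\neq X_{n+1}$ in every state.

For faithfulness, apply (i) to the move from $S_{n+1}$ and then (ii) to the move from $S_n$:
\[
\P(X_{n+3}=v\mid S_0,\dots,S_n)
=\E[\mu_{M_{n+1}}(v)\mid S_0,\dots,S_n]
=\nu_{X_{n+1}}(v).
\]
Since $S_0,\dots,S_n$ determine $X_0,\dots,X_{n+1}$, it follows that
\begin{equation} \label{key}
\P(X_{m+2}=v\mid X_0,\dots,X_m)=\nu_{X_m}(v)
\end{equation}
for all $m\geq1$.
This also holds for $m=0$, because $x$ and $y$ each have law $\nu_{X_0}$.
The conditioning in \eqref{key} includes the whole past $X_m,X_{m-2},\dots$ of the walker at $X_m$.
Hence both $(A_t)$ and $(B_t)$ are simple random walks.
\end{proof}

In the rest of this section, $G$ is connected and $3$-regular with at least five vertices.
It contains no $K_4$, since a $K_4$ would be an entire component.
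Call a state $(a,b,M)$ \textit{safe} if it is a pair state, or if
\begin{equation} \label{safe}
M=(x,x,z)\quad\text{with}\quad x\notin N[b]\cap N[z].
\end{equation}
Here $z=x$ is allowed.
By Proposition~\ref{moves_to_coupling}, it suffices to give a fair move from each safe state that leads only to safe states.
We split the two kinds of safe state into two scenarios each.
Conditions (i)--(iii) can be read off from the listed values of $(X,M')$.

\subsection{Scenario 1: $M=(x,x,z)$ and $x\notin N(b)$}
Write $N(b)=\{u,v,w\}$ with $z\notin\{u,v\}$.
Let $(X,M')$ be equally likely to be
\[
\big(z,(u,v)\big),\qquad \big(x,(v,w)\big),\qquad \big(x,(w,u)\big).
\]
All three outcomes lead to pair states.

\subsection{Scenario 2: $M=(x,x,z)$ and $x\in N(b)$}
By \eqref{safe} we have $x\notin N[z]$.
Write $N(b)=\{x,u,v\}$, and let $(X,M')$ be
\[
\big(z,(x,x,x)\big)\ \text{ with probability }\tfrac13,\qquad
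\big(x,(u,v)\big)\ \text{ with probability }\tfrac23.
\]
The first outcome leads to a safe state because $x\notin N[z]$, and the second leads to a pair state.

\subsection{Scenario 3: $M=(x,y)$ and $x,y\notin N(b)$}
Choose $X$ uniformly from $\{x,y\}$, and independently let $M'$ be a uniformly random pair of distinct neighbors of $b$.
This leads to a pair state.

\subsection{Scenario 4: $M=(x,y)$ and $x$ or $y$ lies in $N(b)$}
By symmetry, assume $x\in N(b)$.
We show below that one can write $N(b)=\{x,p,r\}$ with $r\neq y$, in such a way that
\begin{align}
&\text{$p$ is not adjacent to both $x$ and $r$,} \label{label_1}\\
&\text{$x$ is not adjacent to both $y$ and $r$.} \label{label_2}
\end{align}
Given such a labeling, let $(X,M')$ be equally likely to be
\[
\big(x,(p,p,r)\big),\qquad \big(y,(x,x,r)\big).
\]
Each of $x,p,r$ fills two of the six entries, so (ii) holds.
The two resulting states are safe by \eqref{label_1} and \eqref{label_2}, respectively.
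It remains to find the labeling.

\subsubsection{Scenario 4a: $x$ and $y$ are not adjacent}
Here \eqref{label_2} is automatic.
If $y\in N(b)$, take $p=y$.
Otherwise, note that $N(b)$ contains two distinct non-adjacent vertices because $G$ has no $K_4$, and take $p$ to be one of them other than $x$.
In both cases \eqref{label_1} holds, and the remaining neighbor $r$ of $b$ differs from $y$.

\subsubsection{Scenario 4b: $x$ and $y$ are adjacent}
Now $a,x,y$ form a triangle and $N(x)=\{a,b,y\}$.
Since $G$ has no $K_4$, we can choose $r\in N(b)\setminus\{a,x,y\}$.
Then $r\neq y$ and $r\notin N(x)$, which gives \eqref{label_2}.
Let $p$ be the remaining neighbor of $b$.
If $p$ is adjacent to $x$, then $p\in\{a,y\}$, so the three neighbors of $p$ are $b$, $x$, and the other element of $\{a,y\}$.
None of these is $r$, which gives \eqref{label_1}.

\medskip
This covers all safe states and proves Theorem~\ref{main_thm}(b). \qed

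\section{Proof of Theorem~\ref{main_thm}(a): minimum degree at least $4$} \label{degree_4}

\setcounter{subsection}{-1}
\subsection{Outline of coupling}
Here pair states alone suffice in Proposition~\ref{moves_to_coupling}.
Bob arranges his neighbors around a circle so that Alice's two options are not consecutive, and shortlists a random consecutive pair.
This blocks at most one of her options, and she takes one that is not blocked.

\subsection{Step 1: construction of the move}
Let $(a,b,(x,y))$ be a pair state, and put $k=|N(b)|\geq4$.
Enumerate $N(b)=\{u_1,\dots,u_k\}$, with indices modulo $k$, so that
\begin{equation} \label{circle}
u_1=x\ \text{ if }x\in N(b),\qquad u_3=y\ \text{ if }y\in N(b).
\end{equation}
Let $I$ be uniform on $\{1,\dots,k\}$, and set $M'=(u_I,u_{I+1})$.
Since $k\geq4$, the vertices $u_1$ and $u_3$ are never both in $M'$.
We may therefore define
\[
X=\begin{cases}
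y&\text{if $u_1$ is in $M'$},\\
x&\text{if $u_3$ is in $M'$},\\
\text{$x$ or $y$, by an independent fair coin,}&\text{otherwise}.
\end{cases}
\]

\subsection{Step 2: verification of necessary properties}
Every neighbor of $b$ is in $M'$ with probability $2/k$, and then has weight $1/2$ under $\mu_{M'}$.
This gives (ii).
It also shows that the first two cases in the definition of $X$ are equally likely, which gives (i).
If $x$ is in $M'$, then $x=u_1$ by \eqref{circle}, and so $X=y$.
Likewise, if $y$ is in $M'$, then $X=x$.
This gives (iii).
The move is thus fair and leads to a pair state, so Proposition~\ref{moves_to_coupling} proves Theorem~\ref{main_thm}(a). \qed

\section{Proof of Theorem~\ref{square_free_thm}: square-free graphs} \label{square_free}

\setcounter{subsection}{-1}
\subsection{Outline of coupling}
This section is independent of the previous two.
As in \cite[Section 4]{BP}, we use a matching to keep $B_t\notin N[A_t]$ for all $t$.
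We need Hall's theorem \cite{Hall} in the following form: a bipartite graph with $m$ vertices in each part has a perfect matching if every independent set has at most $m$ vertices.

\subsection{Step 1: combinatorics of compatible moves}
Suppose $b\notin N[a]$, and put $k=|N(a)|\geq3$ and $\ell=|N(b)|\geq3$.
Let $P\subset N(a)$ and $Q\subset N(b)$ be nonempty sets such that $y\in N[x]$ for all $x\in P$ and $y\in Q$.
We claim that $|P|+|Q|\leq3$.

In a square-free graph, two distinct vertices have at most one common neighbor.
Each $x\in P$ differs from $b$, so $|Q\setminus\{x\}|\leq|N(x)\cap N(b)|\leq1$.
Thus $|Q|\leq2$, and symmetrically $|P|\leq2$.
Moreover, $|Q|=2$ forces $P\subset Q$, whence $|P|\leq|N(a)\cap N(b)|\leq1$.
This proves the claim.

\subsection{Step 2: construction of the coupling}
Form a bipartite graph from $\ell$ copies of each $x\in N(a)$ and $k$ copies of each $y\in N(b)$, joining a copy of $x$ to a copy of $y$ when $y\notin N[x]$.
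Each part has $k\ell$ vertices.
By Step 1, an independent set meeting both parts has at most $3\max(k,\ell)\leq k\ell$ vertices.
Hence there is a perfect matching.
A uniformly random edge of this matching gives a pair $(x,y)$ with marginals $\nu_a$ and $\nu_b$ and with $y\notin N[x]$.

Use this pair as the transition of a Markov chain $(A_t,B_t)$ from $(a,b)$.
Start at any two distinct non-adjacent vertices, which exist because $G$ is square-free with at least four vertices.
Each walker's step is uniform given the joint past, so faithfulness holds.
Avoidance holds because $A_t$ and $A_{t+1}$ lie in $N[A_t]$, while $B_t$ does not. \qed

\appendix

\section{Proof of Corollary~\ref{main_cor}} \label{appendix}
Theorem~\ref{main_thm} covers every connected regular graph of degree at least $3$ except $K_4$.
By \cite[Theorem 4.1]{AHMWW}, two walkers have an avoidance coupling on $K_n$ whenever $n$ is composite, and so on $K_4$.
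On a cycle of length at least $4$, start the walkers at distance $2$ and move both in the same random direction in each round, as in \cite{AHMWW}.

Only $K_2$ and $K_3$ remain.
On $K_2$, the condition $B_0\neq A_0$ forces the collision $B_0=A_1$.
On $K_3$, avoidance makes $A_0,B_0,A_1$ distinct and then forces $B_1=A_0$ (compare \cite[Section 3]{AHMWW}).
Hence $A_2\neq A_0$, whereas simple random walk returns in two steps with probability $1/2$. \qed

\end{document}
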